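\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ult}{ult}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cont}{\mathfrak c}
\newcommand{\er}{\mathbb R}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\vf}{\varphi}

\begin{document}

\title[$\kappa$-Corson compacta of weight $\kappa$]{$\kappa$-Corson compacta of weight $\kappa$ and completeness properties of Boolean algebras}
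\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact space is $\kappa$-Corson if it has a copy in some $\er^\Gamma$ whose points have supports of size less than $\kappa$. Bonnet, Kubi\'s and Todor\v{c}evi\'c asked whether the Stone space of a $\sigma$-complete Boolean algebra of infinite size $\kappa$ can be $\kappa$-Corson. Marciszewski, Plebanek and Zakrzewski ruled this out for regular $\kappa$, assuming only the subsequential completeness property.

We prove that the answer is negative for every $\kappa$. More generally, if $K$ is an infinite compact space of weight $\kappa$ and $K^2\sm\Delta$ is countably compact, then $K$ is not a continuous image of a $\kappa$-Corson compactum. This covers $F$-spaces and all $K$ for which $C(K)$ is a Grothendieck space.

We also show that a $\kappa$-Corson algebra of size $\kappa$ with the weak subsequential separation property exists exactly when $(\log\kappa)^\omega<\kappa$, and we characterize the cardinals $\kappa$ admitting a $\sigma$-complete $\kappa$-Valdivia algebra of size $\kappa$.
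\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\kappa$ be an infinite cardinal number. A compact space is \emph{$\kappa$-Corson} if it embeds, for a suitable set $\Gamma$, into
\[\Sigma_\kappa(\er^\Gamma)=\{x\in\er^\Gamma: |\supp(x)|<\kappa\},\]
where $\supp(x)=\{\gamma\in\Gamma: x(\gamma)\neq0\}$. A Boolean algebra is \emph{$\kappa$-Corson} if it has a generating set $G$ with $|p\cap G|<\kappa$ for each ultrafilter $p$. For uncountable $\kappa$ the two notions correspond to each other under Stone duality. They were studied by Kalenda \cite{Ka}, Bell and Marciszewski \cite{BM}, Bonnet, Kubi\'s and Todor\v{c}evi\'c \cite{BKT}, and Marciszewski, Plebanek and Zakrzewski \cite{MPZ}.

An algebra of size $\kappa$ is always $\kappa^+$-Corson. If it is not $\kappa$-Corson, it is said in \cite{BKT} to have the \emph{ultrafilter selection property}. Question 5.2 of that paper, restated as \cite[Problem 10.1]{MPZ}, asks whether all infinite $\sigma$-complete algebras have this property. The best earlier answer known to us is the following theorem; the properties SCP and WSSP are recalled in Section \ref{prelim}.

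\begin{thm}[{\cite[Theorem 10.3]{MPZ}}]\label{old}
Let $\kappa$ be regular. No Boolean algebra of size $\kappa$ with the subsequential completeness property (SCP) is $\kappa$-Corson.
\end{thm}

The proof in \cite{MPZ} uses a continuous chain of retractions and the pressing down lemma, and both tools need the regularity of $\kappa$. The same conclusion is obtained in \cite[Remark 10.2]{MPZ} for complete algebras of any infinite size, and for algebras of size $\cont$ with the weak subsequential separation property (WSSP). Problem 10.4 of \cite{MPZ} asks whether WSSP is enough in Theorem \ref{old}.

Our main results are as follows.

\begin{enumerate}[(A)]
\item Theorem \ref{old} holds for every infinite $\kappa$, which settles the question from \cite{BKT} (Corollary \ref{cor_ba}). We prove this for all infinite compact spaces $K$, zero-dimensional or not, such that $K^2\sm\Delta$ is countably compact. Such a space is a continuous image of a $\kappa$-Corson compactum only if $w(K)<\kappa$ (Corollary \ref{cor_main}). The reason is a finiteness property of point-separating families, which turns out to characterize these spaces (Theorem \ref{main}).
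\item If an infinite algebra $\fB$ has WSSP, then every generating set has at least $(\log|\fB|)^\omega$ elements in some ultrafilter (Theorem \ref{wssp_main}). This bound is attained in every cardinality in which algebras with WSSP exist. Consequently, a $\kappa$-Corson algebra of size $\kappa$ with WSSP exists if and only if $(\log\kappa)^\omega<\kappa$ (Corollary \ref{spectrum}). In particular, \cite[Problem 10.4]{MPZ} has a negative answer in ZFC, and the least counterexample has size $\cont^+$.
\item If $\kappa=w(K)$ is regular or strong limit, the spaces from (A) are not even $\kappa$-Valdivia (Theorem \ref{valdivia}). For $\sigma$-complete algebras we determine exactly at which cardinals this stronger conclusion fails (Theorem \ref{trees}). The existence of such a cardinal is independent of ZFC.
\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Terminology and notation}
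Compact spaces are Hausdorff. We write $w(K)$ for the weight of $K$, $\Delta$ for the diagonal of $K^2$, and $C(K)$ for the Banach space of continuous real functions on $K$. A set $b$ \emph{splits} a set $Z$ if both $Z\cap b$ and $Z\sm b$ are nonempty. The set of functions from $A$ to $B$ is denoted by ${}^AB$ whenever it could be confused with a cardinal number.

For an infinite cardinal $\kappa$ put
\[\log\kappa=\min\{\lambda\ge\omega: 2^\lambda\ge\kappa\}.\]
We use the following facts on infinite cardinals $\lambda$, see \cite[Chapter 5]{Je}: $\cf(\lambda^\omega)>\omega$, $\cf(2^\lambda)>\lambda$, and $2^\lambda=\lambda^{\cf\lambda}$ if $\lambda$ is strong limit. We count $\omega$ as a strong limit cardinal.

\begin{lem}\label{arith}
Let $\omega\le\lambda<\lambda^\omega$, and let $\mu$ be the least infinite cardinal with $\mu^\omega=\lambda^\omega$. Then $\cf\mu=\omega$.
\end{lem}

\begin{proof}
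By minimality, $\rho^\omega<\mu$ for each infinite $\rho<\mu$. If $\cf\mu>\omega$, then every sequence in $\mu$ is bounded, and so $\lambda^\omega=\mu^\omega=\mu\le\lambda$, a contradiction.
\end{proof}

\subsection{Supports}
For $X\sub\er^\Gamma$ let $\supp(X)=\bigcup_{x\in X}\supp(x)$, and for a cardinal $\delta$ let
\[X[\delta]=\{x\in X: |\supp(x)|\le\delta\}.\]
If $S\sub\Gamma$, then $\pi_S:\er^\Gamma\to\er^S$ is the projection. A compact space is \emph{$\kappa$-Valdivia} if it is homeomorphic to some $K\sub\er^\Gamma$ in which $K\cap\Sigma_\kappa(\er^\Gamma)$ is dense.

\begin{lem}\label{lift}
Let $K\sub\er^\Gamma$ be compact, $X\sub K$ and $S\sub\Gamma$. There is $D\sub X$ such that $|D|\le|S|+\omega$ and $\pi_S[X]\sub\pi_S[\overline D]$. Moreover, $\supp(\overline D)=\supp(D)$, so $w(\overline D)\le|\supp(D)|+\omega$.
\end{lem}

\begin{proof}
The weight of $\pi_S[X]$ is at most $|S|+\omega$, so there is $D\sub X$ of at most this size with $\pi_S[D]$ dense in $\pi_S[X]$. The compact set $\pi_S[\overline D]$ then contains $\pi_S[X]$. A coordinate vanishing on $D$ vanishes on $\overline D$, which gives the last assertion.
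\end{proof}

\subsection{Boolean algebras}
We identify a Boolean algebra $\fB$ with the algebra of clopen subsets of its Stone space $K=\ult(\fB)$. If $\fB$ is infinite, then $|\fB|=w(K)\le|K|\le2^{|\fB|}$.

A set $G\sub\fB$ generates $\fB$ if and only if it separates the points of $K$. In that case we may regard $K$ as a subspace of $\{0,1\}^G$, with $\supp(p)=p\cap G$. As in \cite{BKT}, $\fB$ is \emph{$\kappa$-Valdivia} if for some generating set $G$ the ultrafilters $p$ with $|p\cap G|<\kappa$ are dense in $K$.

An algebra $\fB$ has \emph{SCP} (Haydon \cite{Ha}) if each sequence of pairwise disjoint elements has a subsequence with a supremum in $\fB$. It has \emph{WSSP} (Koszmider and Shelah \cite{KS}) if, given pairwise disjoint $a_n\in\fB$, one can find $b\in\fB$ that contains $a_n$ for infinitely many $n$ and is disjoint from $a_n$ for infinitely many $n$. Every $\sigma$-complete algebra has SCP, and SCP implies WSSP. We need two known results on the size of such algebras.

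\begin{thm}[{\cite[Theorem 1.4]{KS}}]\label{ks}
An infinite Boolean algebra with WSSP contains an independent family of size $\cont$.
\end{thm}

\begin{thm}[Koppelberg \cite{Ko}]\label{kop}
If $\fA$ is an infinite homomorphic image of a $\sigma$-complete Boolean algebra, then $|\fA|^\omega=|\fA|$.
\end{thm}

\section{Compacta without asymptotic sequences}\label{asympt}

In this section we prove the results announced in (A). We first isolate the consequence of completeness on which they depend.

\begin{dfn}
A sequence of pairs $(x_n,y_n)\in K^2\sm\Delta$ is \emph{asymptotic} in a compact space $K$ if $f(x_n)-f(y_n)\to0$ for all $f\in C(K)$.
\end{dfn}

Such sequences appear in Geschke's work on the cofinality of Boolean algebras \cite{Ge} and, as sequences of measures $\delta_{x_n}-\delta_{y_n}$, in connection with the Josefson--Nissenzweig theorem \cite{KSZ}. The next three statements are essentially known, and we prove them for completeness.

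\begin{lem}\label{equiv}
For a sequence $(x_n,y_n)\in K^2\sm\Delta$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item the sequence is asymptotic;
\item $f(x_n)-f(y_n)\to0$ for all $f$ in some point-separating family $\cF\sub C(K)$;
\item the sequence has no cluster point in $K^2\sm\Delta$.
\end{enumerate}
Thus $K$ has no asymptotic sequences if and only if $K^2\sm\Delta$ is countably compact.
\end{lem}

\begin{proof}
Clearly (i) implies (ii). Under (ii), a cluster point $(x,y)$ satisfies $f(x)=f(y)$ for all $f\in\cF$, so $x=y$. Finally, if $|f(x_n)-f(y_n)|\ge\varepsilon>0$ for infinitely many $n$, then the corresponding terms lie in a compact subset of $K^2\sm\Delta$, and (iii) fails.
\end{proof}

\begin{lem}\label{normal}
If $K$ has an asymptotic sequence, then there are an asymptotic sequence $(x_n,y_n)$ and pairwise disjoint open sets $U_n\ni x_n$ such that $y_m\notin U_n$ for all $m,n$.
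\end{lem}

\begin{proof}
No pair occurs infinitely often in an asymptotic sequence. Hence, after swapping the coordinates if necessary, the set $\{x_n:n\in\omega\}$ is infinite. Passing to a subsequence, we get pairwise disjoint open sets $V_n\ni x_n$. Choose open sets $W_n\ni x_n$ with $\overline{W_n}\sub V_n$.

Fix $n$. A continuous function equal to $1$ on $W_n$ and to $0$ off $V_n$ vanishes at $x_m$ for $m\neq n$, so $y_m\in W_n$ for only finitely many $m$. Also, each $y_m$ lies in at most one $W_n$. We can therefore pass to a further subsequence for which $y_m\notin W_n$ whenever $m\neq n$. Put $U_n=W_n\sm\{y_n\}$.
\end{proof}

Recall that a Banach space is \emph{Grothendieck} if all weak$^*$ null sequences in its dual are weakly null. By a theorem of Seever \cite{Se}, $C(K)$ is Grothendieck for every compact $F$-space $K$. An infinite Boolean algebra has \emph{uncountable cofinality} if it is not the union of an increasing sequence of proper subalgebras.

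\begin{prp}\label{examples}
An infinite compact space $K$ has no asymptotic sequences in each of the following cases:
\begin{enumerate}[(a)]
\item $C(K)$ is Grothendieck, for instance $K$ is an $F$-space;
\item $K=\ult(\fB)$ and $\fB$ has SCP;
\item $K=\ult(\fB)$ and $\fB$ has uncountable cofinality.
\end{enumerate}
For zero-dimensional $K$, condition (c) is also necessary.
\end{prp}

\begin{proof}
For (a) and (b), suppose that $x_n,y_n,U_n$ are as in Lemma \ref{normal}.

(a) The measures $\delta_{x_n}-\delta_{y_n}$ form a weak$^*$ null sequence. It is not weakly null, as each of them takes the value $1$ on the open set $\bigcup_kU_k$.

(b) We can take the sets $U_n$ clopen. Let $\cN$ be an uncountable almost disjoint family of infinite subsets of $\omega$. By SCP we may shrink its members so that $b_N=\overline{\bigcup_{n\in N}U_n}$ is clopen for each $N\in\cN$. For $N\neq N'$ the closed set $\bigcup_{n\in N\cap N'}U_n$ is dense in $b_N\cap b_{N'}$, hence equal to it. So each $y_m$ belongs to at most one $b_N$, and some $b_N$ contains no $y_m$ at all. Since $b_N$ contains infinitely many $x_n$, the sequence is not asymptotic.

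(c) If $(x_n,y_n)$ is asymptotic, then $\fB$ is the increasing union of the proper subalgebras
\[\fB_n=\{b\in\fB: b\text{ does not split }\{x_m,y_m\}\text{ for any }m\ge n\}.\]
Conversely, if $\fB$ is an increasing union of proper subalgebras $\fB_n$, choose points $x_n\neq y_n$ not separated by $\fB_n$. They form an asymptotic sequence by Lemma \ref{equiv}.
\end{proof}

We come to the main result of the section. The recursion in the proof of (i)$\Rightarrow$(ii) is the one used to show that a point-countable open cover of a countably compact space has a finite subcover (Aquaro's theorem, see \cite{Bo}). It involves only finite unions of supports, so the cofinality of $\kappa$ will play no role in the applications.

\begin{thm}\label{main}
For a compact space $K$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $K$ has no asymptotic sequences;
\item for every compact $L\sub\er^\Gamma$, continuous $\vf:L\to K$ and $X\sub L$, there is a finite set $E\sub X$ such that $\vf(x)=\vf(y)$ whenever $x,y\in X$ agree on $\supp(E)$;
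\item for every point-separating family $\cF\sub C(K)$ there is a finite set $E\sub K$ such that $\{f\in\cF: f|E\neq0\}$ separates the points of $K$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i)$\Rightarrow$(ii), suppose that no finite set works. Then we can choose recursively $x_n,y_n\in X$ such that $\vf(x_n)\neq\vf(y_n)$, while $x_n$ and $y_n$ agree on
\[S_n=\supp(\{x_i,y_i:i<n\}).\]
If $x_n(\gamma)\neq y_n(\gamma)$, then $\gamma\in S_m$, and hence $x_m(\gamma)=y_m(\gamma)$, for all $m>n$. By Lemma \ref{equiv}, applied to the coordinate functions, $(x_n,y_n)$ is asymptotic in $L$. Therefore $(\vf(x_n),\vf(y_n))$ is asymptotic in $K$, contrary to (i).

For (ii)$\Rightarrow$(iii), embed $K$ into $\er^{\cF}$ by evaluation and apply (ii) to the identity map, with $X=L=K$.

For (iii)$\Rightarrow$(i), suppose that $x_n,y_n,U_n$ are as in Lemma \ref{normal}. Take continuous functions $f_n:K\to[0,1]$ with $f_n(x_n)=1$ and $f_n=0$ off $U_n$, and put
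\[\cA=\{g\in C(K): g(x_n)=g(y_n)\text{ for all }n\},\qquad \cF=\cA\cup\{f_n:n\in\omega\}.\]
Given $g\in C(K)$, the numbers $t_n=g(x_n)-g(y_n)$ tend to $0$. Hence $\sum_nt_nf_n$ converges uniformly, and $g-\sum_nt_nf_n\in\cA$. Thus $\cF$ is linearly dense in $C(K)$, and so it separates points. If $E\sub K$ is finite, then $E\cap U_n=\emptyset$ for some $n$. The only member of $\cF$ separating $x_n$ from $y_n$ is $f_n$, and it vanishes on $E$. So (iii) fails.
\end{proof}

\begin{cor}\label{cor_main}
Let $K$ be an infinite compact space without asymptotic sequences, and let $\kappa$ be any infinite cardinal. Then $K$ is a continuous image of a $\kappa$-Corson compact space if and only if $w(K)<\kappa$.
\end{cor}

\begin{proof}
If $w(K)<\kappa$, then $K$ is itself $\kappa$-Corson, as it embeds into $\er^{w(K)}$.

Conversely, let $L\sub\Sigma_\kappa(\er^\Gamma)$ be compact and let $\vf:L\to K$ be a continuous surjection. Take $E$ given by Theorem \ref{main}(ii) for $X=L$, and put $S=\supp(E)$. As $E$ is finite, $|S|<\kappa$. The map $\vf$ factors through the quotient map $L\to\pi_S[L]$, so
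\[w(K)\le w(\pi_S[L])\le|S|+\omega.\]
The space $K$ is infinite and has no nontrivial convergent sequences, so $w(K)>\omega$. Hence $w(K)\le|S|<\kappa$.
\end{proof}

\begin{cor}\label{cor_ba}
Let $\fB$ be an infinite Boolean algebra of uncountable cofinality, for instance one that is $\sigma$-complete or has SCP. For every generating set $G$ there are finitely many ultrafilters $p_1,\dots,p_n$ such that $G\cap(p_1\cup\dots\cup p_n)$ generates $\fB$. In particular, $|p_i\cap G|=|\fB|$ for some $i$, and $\fB$ is not $|\fB|$-Corson.
\end{cor}

\begin{proof}
By Proposition \ref{examples}, we can apply Theorem \ref{main}(iii) to the characteristic functions of the members of $G$. Every generating set of $\fB$ has size $|\fB|$, which gives the last assertion.
\end{proof}

\section{The size of algebras with WSSP}\label{size}

We say that a zero-dimensional compact space has WSSP if its clopen algebra does. Such a space may contain asymptotic sequences, see the proof of \cite[Proposition 2.5]{KS}, so Theorem \ref{main} is not available. We shall work with sequences of infinite sets in place of sequences of pairs. The aim of this section is a cardinal inequality needed in Section \ref{corson_wssp}.

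\begin{lem}\label{split}
Let $K$ be a zero-dimensional compact space with WSSP.
\begin{enumerate}[(a)]
\item Every closed subspace of $K$ has WSSP.
\item If $Z$ is an infinite subset of a clopen set $U$, then $U$ contains a sequence of pairwise disjoint clopen sets, each meeting $Z$ in an infinite set.
\item If the clopen sets $D_n$ are pairwise disjoint and the sets $Z_n\sub D_n$ are infinite, then one clopen set splits all the $Z_n$.
\item If $Z_n\sub K$ are arbitrary infinite sets, then one clopen set splits $Z_n$ for infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Pairwise disjoint clopen subsets of a closed set $F$ are traces of clopen sets $a_n\sub K$. They are also the traces of the disjoint sets $a_n\sm\bigcup_{i<n}a_i$, to which WSSP applies.

(b) By repeatedly splitting $Z$ and continuing with an infinite part, we find infinitely many disjoint clopen sets meeting $Z$. Then WSSP gives a clopen $b$ such that $Z\cap b$ and $Z\sm b$ are infinite. Take $U\cap b$ as the first term and repeat the argument inside $U\sm b$.

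(c) For each $n$ choose pairwise disjoint clopen sets $c_{n,k}\sub D_n$, $k\in\omega$, meeting $Z_n$. Let $b$ be given by WSSP for the disjoint sets $a_k=\bigcup_{n\le k}c_{n,k}$. For each $n$ there are $k,l\ge n$ with $a_k\sub b$ and $a_l\cap b=\emptyset$, so $b$ splits $Z_n$.

(d) Suppose that each clopen set splits $Z_n$ for only finitely many $n$. We define $n_0<n_1<\dots$ and clopen sets $K=W_0\supseteq W_1\supseteq\dots$, each containing $Z_n$ for infinitely many $n$. Given $W_i$, choose $n_i$ above the earlier indices with $Z_{n_i}\sub W_i$. By (b), divide $W_i$ into two clopen parts, both meeting $Z_{n_i}$ in an infinite set. By our supposition one part contains $Z_n$ for infinitely many $n$, and we call it $W_{i+1}$. Now (c), applied to $D_i=W_i\sm W_{i+1}$ and $Z_{n_i}\cap D_i$, gives a clopen set splitting every $Z_{n_i}$, a contradiction.
\end{proof}

The next theorem extends the bound $|\fB|\ge\cont$ given by Theorem \ref{ks}. In Case 1 of the proof we borrow from \cite{KS} the idea of applying WSSP to disjoint sequences indexed by the branches of a tree.

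\begin{thm}\label{weight}
Let $K$ be a zero-dimensional compact space with WSSP, and let $\lambda$ be an infinite cardinal such that $2^\rho<|K|$ for all $\rho<\lambda$. Then $w(K)\ge\lambda^\omega$.
\end{thm}

\begin{proof}
Let $\fB$ be the clopen algebra of $K$. The space $K$ is infinite, so $|\fB|\ge\cont$ by Theorem \ref{ks}. Also $|\fB|\ge\lambda$, because $|K|\le2^{|\fB|}$. We may therefore assume that $\lambda<\lambda^\omega$. Replacing $\lambda$ by the cardinal $\mu$ of Lemma \ref{arith}, we may assume that $\cf\lambda=\omega$. Finally, since $|\fB|\ge\cont$, we may assume that $\lambda>\omega$.

Call a set \emph{small} if its size is at most $2^\rho$ for some infinite $\rho<\lambda$, and \emph{large} otherwise. Let $K^*$ be the set of points of $K$ having no small neighborhood. By compactness, a clopen set is large if and only if it meets $K^*$. In particular, $K^*\neq\emptyset$.
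\medskip

\noindent{\sc Case 1.} $K^*$ is infinite.
\medskip

Using Lemma \ref{split}(b) twice, choose pairwise disjoint clopen sets $R_n$ and, for each $n$, pairwise disjoint clopen sets $D_{n,m}\sub R_n$, $m\in\omega$, meeting $K^*$. All the sets $D_{n,m}$ are large.
\medskip

\noindent{\sc Claim.} For each $n$ there are clopen sets $e_\alpha\sub R_n$, $\alpha<\lambda$, such that $e_\alpha\cap D_{n,m}\neq e_\beta\cap D_{n,m}$ whenever $\alpha\neq\beta$ and $m\in\omega$.
\medskip

Indeed, suppose that $e_\beta$ is defined for $\beta<\alpha$. These sets divide $D_{n,m}$ into at most $2^{|\alpha|}$ classes of points which they do not separate. As $D_{n,m}$ is large, one class $Z_m$ is infinite. By Lemma \ref{split}(c), some clopen set $e$ splits all the $Z_m$. No $e_\beta$ splits any $Z_m$, so we can put $e_\alpha=e\cap R_n$.
\medskip

Index the family obtained for $n$ injectively as $\{e_s:s\in{}^{n+1}\lambda\}$. For $u\in{}^\omega\lambda$ write $e^u_n=e_{u|(n+1)}$, and define
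\[a^u_k=e^u_k\cup\bigcup_{n<k}(D_{n,k}\sm e^u_n),\qquad k\in\omega.\]
The set $a^u_k\cap R_n$ is empty for $k<n$, equals $e^u_n$ for $k=n$, and equals $D_{n,k}\sm e^u_n$ for $k>n$. Hence the clopen sets $a^u_k$, $k\in\omega$, are pairwise disjoint. By WSSP there is $b_u\in\fB$ such that the sets
\[N_u=\{k:a^u_k\sub b_u\},\qquad M_u=\{k:a^u_k\cap b_u=\emptyset\}\]
are infinite.

Let $n\in N_u$ and take $m\in M_u$ with $m>n$. Then $b_u$ contains $e^u_n$ and misses $D_{n,m}\sm e^u_n$, that is,
\[b_u\cap D_{n,m}=e^u_n\cap D_{n,m}.\]
By the Claim, this equality determines $u|(n+1)$. Since $N_u$ is infinite, the map $u\mapsto(b_u,N_u,M_u)$ is injective. Therefore $\lambda^\omega\le|\fB|\cdot\cont=|\fB|$.
\medskip

\noindent{\sc Case 2.} $K^*$ is finite.
\medskip

Take a clopen set $U$ containing exactly one point of $K^*$. Then $U$ is large, and for each $b\in\fB$ one of the sets $U\cap b$, $U\sm b$ is small. Put
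\[\nu=\sup\{(2^\rho)^+:\omega\le\rho<\lambda\},\]
so that a set is small if and only if its size is less than $\nu$. We have $\lambda\le\nu\le|U|$, and $\delta^\omega<\nu$ for all $\delta<\nu$. As $\cf\lambda=\omega$, either $\nu$ is a successor cardinal or $\cf\nu=\omega$.

Choose pairwise disjoint infinite sets $Z_s\sub U$ for $s\in{}^{<\omega}\nu$. For $b\in\fB$ let
\begin{align*}
T_b&=\{s\in{}^{<\omega}\nu: b\text{ splits }Z_s\},\\
P_b&=\{u\in{}^\omega\nu: u|n\in T_b\text{ for infinitely many }n\}.
\end{align*}
For $s\in T_b$ the set $Z_s$ meets both $U\cap b$ and $U\sm b$. Hence $|T_b|<\nu$, and so $|P_b|\le|T_b|^\omega<\nu$. By Lemma \ref{split}(d), the sets $P_b$ cover ${}^\omega\nu$. Consequently,
\[\nu^\omega\le|\fB|\cdot\nu.\]
If $\nu$ is a successor cardinal, then fewer than $\nu$ of the sets $P_b$ cannot cover ${}^\omega\nu$, so $|\fB|\ge\nu$. If $\cf\nu=\omega$, then $\nu<\nu^\omega$, and the displayed inequality gives $|\fB|>\nu$. In both cases $|\fB|\ge\nu^\omega\ge\lambda^\omega$.
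\end{proof}

\section{$\kappa$-Corson algebras with WSSP}\label{corson_wssp}

We can now find the exact counterpart of Corollary \ref{cor_ba} for algebras with WSSP.

\begin{thm}\label{wssp_main}
Let $\fB$ be an infinite Boolean algebra with WSSP. For every set $G$ generating $\fB$ there is an ultrafilter $p$ such that $|p\cap G|\ge(\log|\fB|)^\omega$.
\end{thm}

\begin{proof}
Regard $K=\ult(\fB)$ as a subspace of $\{0,1\}^G$, and put $\lambda=\log|\fB|$, $\tau=\lambda^\omega$. Then $\lambda\le|K|$, and $2^\rho<|K|$ for all $\rho<\lambda$. Suppose that $|\supp(x)|<\tau$ for every $x\in K$. We shall find a closed subspace of $K$ violating Theorem \ref{weight}.
\medskip

\noindent{\sc Claim 1.} There is $S\sub G$ such that $|S|<\tau$ and $\pi_S$ is finite-to-one on $K$.
\medskip

Suppose not. We choose recursively countably infinite sets $Z_n\sub K$ such that all points of $Z_n$ agree on $S_n=\supp(\bigcup_{i<n}Z_i)$. This is possible, since $\cf\tau>\omega$ gives $|S_n|<\tau$. If $g\in G$ splits $Z_n$, then $g\in S_m$ for $m>n$, so $g$ splits no later $Z_m$. Every element of $\fB$ is a Boolean combination of finitely many generators, and so it splits $Z_n$ for only finitely many $n$. This contradicts Lemma \ref{split}(d).
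\medskip

As $K$ is infinite, so is $S$, and $|\fB|\le|K|\le2^{|S|}$. Thus $\lambda\le|S|<\tau$. By Lemma \ref{arith}, there is $\mu\le\lambda$ with $\cf\mu=\omega$ and $\mu^\omega=\tau$.
\medskip

\noindent{\sc Claim 2.} There is an infinite cardinal $\delta<\tau$ such that $|K[\delta]|>2^\rho$ for all $\rho<\mu$.
\medskip

If $\mu$ is strong limit, then $\tau=2^\mu$ has cofinality greater than $\mu$. So any $\mu$ points of $K$ lie in a single $K[\delta]$ with $\omega\le\delta<\tau$, and this $\delta$ works.

Otherwise, take infinite cardinals $\rho_0<\rho_1<\dots$ with supremum $\mu$ such that $2^{\rho_0}\ge\mu$. Then
\[\tau=\mu^\omega\le(2^{\rho_n})^\omega=2^{\rho_n}<|K|.\]
The space $K$ is the union of the at most $\tau$ sets $K[\delta]$, where $\omega\le\delta<\tau$. Hence $|K[\delta_n]|>2^{\rho_n}$ for some such $\delta_n$. Since $\cf\tau>\omega$, we can take $\delta=\sup_n\delta_n$.
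\medskip

Apply Lemma \ref{lift} to the infinite set $X=K[\delta]$ and to $S$, and put $F=\overline D$. Then $w(F)\le\delta\cdot|S|<\tau$. On the other hand, $\pi_S$ is finite-to-one on $K$, so
\[|F|\ge|\pi_S[X]|=|X|>2^\rho\quad\text{for all }\rho<\mu.\]
By Lemma \ref{split}(a) and Theorem \ref{weight}, $w(F)\ge\mu^\omega=\tau$, a contradiction.
\end{proof}

The following example shows that the bound cannot be improved. It is modelled on the Aleksandrov duplicate: one adds many atoms to a small $\sigma$-algebra.

\begin{ex}\label{example}
Let $\lambda$ be an infinite cardinal and $\lambda^\omega\le\kappa\le2^\lambda$. There is a Boolean algebra of size $\kappa$ with WSSP, generated by a set $G$ such that $|p\cap G|\le\lambda^\omega$ for every ultrafilter $p$.
\end{ex}

\begin{proof}
Fix a set $X\sub\{0,1\}^\lambda$ of size $\kappa$. Let $\fA$ be the $\sigma$-algebra of subsets of $X$ generated by the sets $\{x\in X:x(\alpha)=1\}$, $\alpha<\lambda$. Then $|\fA|\le\lambda^\omega$ and $\fA$ separates the points of $X$. Put $Y=\{x\in X:\{x\}\notin\fA\}$ and
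\[\fB=\{c\bigtriangleup F: c\in\fA,\ F\sub Y\text{ finite}\},\qquad G=\fA\cup\{\{x\}:x\in Y\}.\]
The algebra $\fB$ is generated by $G$. It contains all singletons, so $|\fB|=\kappa$. An ultrafilter contains at most one singleton, and hence at most $\lambda^\omega$ members of $G$.

To check WSSP, let $a_n=c_n\bigtriangleup F_n$ be pairwise disjoint, with $c_n\in\fA$ and $F_n\sub Y$ finite. For $n\neq m$, the set $c_n\cap c_m\in\fA$ is contained in $F_n\cup F_m$, so it is a finite subset of $Y$. Since $\fA$ separates points, every point of a finite member of $\fA$ lies outside $Y$. Thus the sets $c_n$ are pairwise disjoint.

Let $d_n=c_n\cup F_n=c_n\cup a_n$. Each point of $X$ lies in at most two of the sets $d_n$. If $x\in d_n\cap d_m$ with $n\neq m$, then, up to symmetry, $x\in c_n\cap a_m$. In that case $x\in c_n\sm a_n\sub F_n$ and $x\in a_m\sm c_m\sub F_m$. So each $d_n$ meets only finitely many of the others, and after passing to a subsequence the sets $d_n$ are pairwise disjoint.

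The sets $P=\bigcup_nF_{2n}$ and $Q=\bigcup_nF_{2n+1}$ are now countable and disjoint. For $x\in P$ and $y\in Q$ pick $h_{x,y}\in\fA$ containing $x$ but not $y$. Then $h=\bigcup_{x\in P}\bigcap_{y\in Q}h_{x,y}$ belongs to $\fA$, contains $P$ and misses $Q$. Finally, the set
\[b=\Big(h\cup\bigcup_nc_{2n}\Big)\sm\bigcup_nc_{2n+1}\in\fA\]
contains every $d_{2n}$ and misses every $d_{2n+1}$. As $a_n\sub d_n$, we are done.
\end{proof}

\begin{cor}\label{spectrum}
Let $\kappa$ be an infinite cardinal.
\begin{enumerate}[(a)]
\item There is an algebra of size $\kappa$ with WSSP if and only if $(\log\kappa)^\omega\le\kappa$.
\item There is a $\kappa$-Corson algebra of size $\kappa$ with WSSP if and only if $(\log\kappa)^\omega<\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions are necessary by Theorem \ref{wssp_main}. They are sufficient by Example \ref{example} with $\lambda=\log\kappa$.
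\end{proof}

\begin{rem}
The condition in (b) holds whenever $\cont<\kappa\le2^\cont$. Taking the regular cardinal $\kappa=\cont^+$, we see that SCP cannot be weakened to WSSP in Theorem \ref{old}. The condition fails if $\kappa$ is strong limit. It also fails if $\kappa=2^\mu$ for a strong limit $\mu$ of countable cofinality; the case $\mu=\omega$ is \cite[Remark 10.2(d)]{MPZ}.
\end{rem}

\section{On $\kappa$-Valdivia compacta}\label{sec_valdivia}

Let $K\sub\er^\Gamma$ be an infinite compact space of weight $\kappa$ without asymptotic sequences. By Corollary \ref{cor_main}, some point of $K$ has support of size at least $\kappa$. We now ask whether such points must fill a nonempty open set, that is, whether $K$ fails to be $\kappa$-Valdivia. Here singular cardinals do behave differently.

\begin{lem}\label{layers}
Let $K\sub\er^\Gamma$ be a compact space without asymptotic sequences, and let $\kappa>\omega$. There is an infinite cardinal $\mu<\kappa$ such that
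\begin{enumerate}[(a)]
\item $K[\delta]$ is compact and has weight at most $\mu$ whenever $\mu\le\delta<\kappa$;
\item if $\kappa$ is regular, the same holds for $K\cap\Sigma_\kappa(\er^\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Theorem \ref{main}(ii) to the identity map of $K$ and to $X=K\cap\Sigma_\kappa(\er^\Gamma)$. We get $S\sub\Gamma$ such that $|S|<\kappa$ and $\pi_S$ is injective on $X$. Put $\mu=|S|+\omega$.

Let $Y=K[\delta]$ in case (a), and $Y=X$ in case (b). By Lemma \ref{lift}, there is $D\sub Y$ with $|D|\le\mu$ and $\pi_S[Y]\sub\pi_S[\overline D]$. The size of $\supp(D)$ is at most $\delta$ in case (a), and less than $\kappa$ in case (b). So $\overline D\sub Y$, and the injectivity of $\pi_S$ on $Y$ gives $Y=\overline D$. Hence $Y$ is compact and $\pi_S$ embeds it into $\er^S$.
\end{proof}

\begin{thm}\label{valdivia}
Let $K$ be an infinite compact space of weight $\kappa$ without asymptotic sequences. If $\kappa$ is regular, or $\mu^{\cf\kappa}<\kappa$ for all $\mu<\kappa$, then $K$ is not $\kappa$-Valdivia.
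\end{thm}

\begin{proof}
As noted before, $\kappa>\omega$. Suppose that $K\sub\er^\Gamma$ and $X=K\cap\Sigma_\kappa(\er^\Gamma)$ is dense in $K$. For regular $\kappa$, Lemma \ref{layers}(b) gives $X=K$ and $w(K)<\kappa$, a contradiction.

If $\kappa$ is singular, then by Lemma \ref{layers}(a) the set $X$ is an increasing union of compact sets $K_\xi$, $\xi<\cf\kappa$, of weight at most $\mu<\kappa$. By the Stone--Weierstrass theorem, $|C(K_\xi)|\le\mu^\omega$. A continuous function on $K$ is determined by its restrictions to the sets $K_\xi$. Hence $\kappa\le|C(K)|\le\mu^{\cf\kappa}$, contrary to the assumption.
\end{proof}

For $\sigma$-complete algebras we can give an exact criterion. By Theorem \ref{kop}, only cardinals with $\kappa^\omega=\kappa$ need to be considered. A branch of a tree $T$ is \emph{cofinal} if it meets all levels, and $T_{<\xi}$ denotes the union of the levels below $\xi$.

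\begin{thm}\label{trees}
For an infinite cardinal $\kappa=\kappa^\omega$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item there is a $\sigma$-complete $\kappa$-Valdivia Boolean algebra of size $\kappa$;
\item there is a tree $T$ of height $\cf\kappa$ such that $|T|^\omega<\kappa$ and $T$ has at least $\kappa$ cofinal branches.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\theta=\cf\kappa$, and note that $\theta>\omega$.

For (i)$\Rightarrow$(ii), let $\fB$ be such an algebra and $K=\ult(\fB)$. By Proposition \ref{examples} and Theorem \ref{valdivia}, $\kappa$ is singular. Lemma \ref{layers} provides $\mu<\kappa$ and an increasing sequence of compact sets $K_\xi$, $\xi<\theta$, of weight at most $\mu$, whose union is dense in $K$. The sequence is not eventually constant, because $w(K)>\mu$. Passing to a cofinal subsequence, we may assume that it is strictly increasing and consists of infinite sets.

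Let $\fB_\xi$ be the clopen algebra of $K_\xi$, and let $\mu_\xi=|\fB_\xi|\le\mu$. By Theorem \ref{kop}, $\mu_\xi^\omega=\mu_\xi$. For each $\eta<\xi$ some element of $\fB_\xi$ misses $K_\eta$ and meets $K_{\eta+1}$, so $|\xi|\le\mu_\xi$. Order the set
\[T=\{(\xi,a):\xi<\theta,\ a\in\fB_\xi\}\]
by declaring $(\xi,a)\le(\eta,b)$ if $\xi\le\eta$ and $a=b\cap K_\xi$. This is a tree of height $\theta$. Each $b\in\fB$ defines a cofinal branch $\{(\xi,b\cap K_\xi):\xi<\theta\}$, and these branches are distinct because $\bigcup_\xi K_\xi$ is dense. Finally, $|T_{<\xi}|\le\mu_\xi$, and each countable subset of $T$ lies in some $T_{<\xi}$. Therefore
\[|T|^\omega\le\sum_{\xi<\theta}\mu_\xi^\omega\le\theta\cdot\mu<\kappa.\]

For (ii)$\Rightarrow$(i), fix $\kappa$ cofinal branches of $T$. Let $\fB$ be the $\sigma$-algebra of subsets of $T$ generated by these branches and the sets $T_{<\xi}$, $\xi<\theta$. Since $\kappa^\omega=\kappa$, we have $|\fB|=\kappa$.

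The trace of a cofinal branch on $T_{<\xi}$ is determined by its node on level $\xi$, and $\theta\le|T|$. So the trace of $\fB$ on $T_{<\xi}$ is a $\sigma$-algebra with at most $|T|$ generators. It follows that
\[G_0=\{b\cap T_{<\xi}:b\in\fB,\ \xi<\theta\}\]
has size at most $|T|^\omega$. Write $\fB=\bigcup_{\xi<\theta}H_\xi$ with $|H_\xi|<\kappa$, and put
\[G=G_0\cup\{b\sm T_{<\xi}:\xi<\theta,\ b\in H_\xi\}.\]
Every element of $\fB$ is a union of two members of $G$, so $G$ generates $\fB$ as a Boolean algebra. The ultrafilters $p_t=\{b\in\fB:t\in b\}$, $t\in T$, are dense in $\ult(\fB)$. If $t$ lies on level $\eta$, then $t\notin b\sm T_{<\xi}$ for $\xi>\eta$. As $\eta<\cf\kappa$, we get
\[|p_t\cap G|\le|T|^\omega+\sum_{\xi\le\eta}|H_\xi|<\kappa.\]
Hence $\fB$ is $\kappa$-Valdivia.
\end{proof}

\begin{cor}
The statement ``no infinite $\sigma$-complete Boolean algebra $\fB$ is $|\fB|$-Valdivia'' is independent of ZFC.
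\end{cor}

\begin{proof}
Under GCH every singular cardinal is strong limit, so the statement follows from Proposition \ref{examples} and Theorem \ref{valdivia}.

Now add $\aleph_{\omega_1+1}$ Cohen subsets of $\omega_1$ to a model of GCH, using countable conditions. This forcing preserves cardinals and cofinalities and adds no countable sequences of ordinals, see \cite[Chapter 15]{Je}. In the extension CH holds, and $\kappa=\aleph_{\omega_1}$ satisfies $\kappa^\omega=\kappa<2^{\omega_1}$. The full binary tree of height $\omega_1$ then satisfies condition (ii) of Theorem \ref{trees}.
\end{proof}

\begin{thebibliography}{MPZ}

\bibitem[BM]{BM} M.\ Bell and W.\ Marciszewski, \emph{Function spaces on $\tau$-Corson compacta and tightness of polyadic spaces}, Czechoslovak Math.\ J.\ 54 (2004), 899--914.

\bibitem[BKT]{BKT} R.\ Bonnet, W.\ Kubi\'s and S.\ Todor\v{c}evi\'c, \emph{Ultrafilter selection and Corson compacta}, Rev.\ R.\ Acad.\ Cienc.\ Exactas F\'is.\ Nat.\ Ser.\ A Mat.\ RACSAM 116 (2022), Paper No.\ 178.

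\bibitem[Bo]{Bo} J.M.\ Boyte, \emph{A note on compactness and metacompactness}, Proc.\ Japan Acad.\ 46 (1970), p.\ 1084.

\bibitem[Ge]{Ge} S.\ Geschke, \emph{The coinitiality of a compact space}, Topology Proc.\ 30 (2006), 237--250.

\bibitem[Ha]{Ha} R.\ Haydon, \emph{A nonreflexive Grothendieck space that does not contain $\ell_\infty$}, Israel J.\ Math.\ 40 (1981), 65--73.

\bibitem[Je]{Je} T.\ Jech, \emph{Set Theory}, third millennium edition, Springer, Berlin, 2003.

\bibitem[KSZ]{KSZ} J.\ K\c{a}kol, D.\ Sobota and L.\ Zdomskyy, \emph{The Josefson--Nissenzweig theorem, Grothendieck property, and finitely supported measures on compact spaces}, arXiv:2009.07552.

\bibitem[Ka]{Ka} O.\ Kalenda, \emph{Valdivia compact spaces in topology and Banach space theory}, Extracta Math.\ 15 (2000), 1--85.

\bibitem[Ko]{Ko} S.\ Koppelberg, \emph{Homomorphic images of $\sigma$-complete Boolean algebras}, Proc.\ Amer.\ Math.\ Soc.\ 51 (1975), 171--175.

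\bibitem[KS]{KS} P.\ Koszmider and S.\ Shelah, \emph{Independent families in Boolean algebras with some separation properties}, Algebra Universalis 69 (2013), 305--312.

\bibitem[MPZ]{MPZ} W.\ Marciszewski, G.\ Plebanek and K.\ Zakrzewski, \emph{Digging into the classes of $\kappa$-Corson compact spaces}, arXiv:2107.02513.

\bibitem[Se]{Se} G.L.\ Seever, \emph{Measures on $F$-spaces}, Trans.\ Amer.\ Math.\ Soc.\ 133 (1968), 267--280.

\end{thebibliography}
\end{document}
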